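\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
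\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Val}{Val}

\title{Silting-discrete graded species with cycles and nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide silting-discreteness for the locally finite non-positively graded algebras obtained from the tensor algebra of a finite species by killing all paths through a chosen set of vertices. The field is arbitrary, and loops and oriented cycles are allowed. A connected algebra of this kind is silting-discrete exactly when its diagram has one vertex, is Dynkin, or is a simply-laced cycle violating the graded clock condition. For acyclic quivers without relations this is a theorem of Fushimi. As a new special case, a connected basic finite-dimensional algebra with radical square zero over an algebraically closed field is silting-discrete exactly when it is local or derived-discrete. The proof rests on a growth estimate for mutations of periodic exceptional sequences.
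\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Gabriel and of Dlab--Ringel \cite{DR76}, the tensor algebra of a connected species is representation-finite exactly when its diagram is Dynkin. For derived categories, two conditions compete for the role of finite representation type. \emph{Derived-discreteness} \cite{V01} restricts the number of arbitrary objects. \emph{Silting-discreteness} only asks that the intervals in the poset of silting objects \cite{AI12} be finite. The first condition implies the second \cite{YY}, while the converse already fails for local algebras.

Fushimi \cite{F26} proved that the two conditions agree for the path algebra of a connected acyclic graded quiver. They hold precisely in types ADE, and in type $\wt A$ when the degree around the cycle is non-zero. Fushimi--Xing \cite{FX26} went on to classify derived-discrete graded algebras over an algebraically closed field, and showed that the two conditions also agree for graded gentle one-cycle algebras. Chang--Jin--Schroll--Wang \cite{CJSW} gave surface criteria for the silting-discreteness of smooth and proper graded gentle and skew-gentle algebras. These results do not decide silting-discreteness for general graded quivers with oriented cycles, for graded species, or for algebras with radical square zero.

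We treat these three classes together. Take a finite non-positively graded species with weighted quiver $Q$, and any set $N$ of vertices, called \emph{nodes}. Let $A$ be the tensor algebra modulo the paths of length two whose middle vertex is a node. If $A$ is finite-dimensional in each degree, we call it a \emph{species algebra with nodes}, and we view it as a dg algebra with zero differential. The choice $N=\emptyset$ gives graded tensor algebras, and $N=Q_0$ gives algebras with radical square zero. For an arrow $\alpha$ put
\[
\omega(\alpha)=\begin{cases}\deg\alpha-1&\text{if $\alpha$ ends in a node},\\ \deg\alpha&\text{otherwise.}\end{cases}
\]
We call $A$ \emph{balanced} if $\omega$ sums to zero along every closed walk in $Q$, where an arrow traversed backwards counts with a minus sign. We say that $Q$ has \emph{type $\wt A$} if its underlying graph is a cycle with all weights $1$; the cycle may be oriented. In this type, being balanced is the graded clock condition of Kalck--Yang \cite{KY18}.

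\begin{main}\label{main:1}
Let $A$ be a species algebra with nodes whose quiver $Q$ is connected and has at least two vertices. Then the following are equivalent:
\begin{itemize}
\item[(1)] $Q$ is Dynkin (of any type A--G), or $Q$ has type $\wt A$ and $A$ is not balanced;
\item[(2)] for each $l\ge0$, the category $\pvd^{[-l,0]}A$ has finitely many indecomposable objects;
\item[(3)] $A$ is silting-discrete;
\item[(4)] every silting object of $\per A$ has a representation-finite endomorphism algebra.
\end{itemize}
\end{main}

If $Q$ has one vertex, then $A$ is always silting-discrete \cite[Theorem 2.26]{AI12}, so the classification is complete. The main theorem of \cite{F26} is the equivalence of (1)--(3) when $N=\emptyset$, $Q$ is acyclic and all division algebras equal the base field. Theorem \ref{main:1} covers \emph{every} finite graded quiver whose perfect derived category is Hom-finite and has a silting object (Remark \ref{rmk:regrade}). It also applies to ungraded algebras with relations (Corollary \ref{cor:ungraded}).

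Over an algebraically closed field, the algebras in (1) are known to be derived-discrete \cite{FX26}. The main point is therefore to show that no other algebra in our class is silting-discrete. In the balanced case, $A$ is derived equivalent to an ungraded hereditary algebra. In the unbalanced case we prove that silting-discreteness fails in a strong form.

\begin{main}\label{main:2}
Let $A$ be as in Theorem \ref{main:1}. Suppose that $A$ is not balanced and that $Q$ does not have type $\wt A$. Then for every $m$, some silting object of $\per A$ has a direct summand whose endomorphism algebra surjects onto a Kronecker algebra of weight at least $m$.
\end{main}

For quivers, a Kronecker algebra of weight $m$ is the path algebra of $m$ parallel arrows.

The argument in \cite{F26} shrinks the quiver to three families and builds infinite pre-simple-minded collections for each of them. We keep the idea of shrinking the quiver, but apply it to a numerical invariant, and we do not use the theorem of \cite{F26}. We embed $\per A$ into the derived category of a graded hereditary algebra, where it is generated by an infinite exceptional sequence that is periodic under the degree shift. Each mutation of this sequence yields a silting object. Theorem \ref{main:2} then reduces to showing that the Euler form is unbounded under mutation, and this comes from a pole of a rational function inside the unit disc.

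\medskip\noindent
\textbf{Organization.}
Section \ref{sec:pre} sets up silting theory, graded species and the mutation of periodic bases. In Section \ref{sec:main} we deduce both theorems from a statement about matrices, Proposition \ref{prop:key}. That statement is proved in Section \ref{sec:growth}.

\medskip\noindent
\textbf{Conventions and notation.}
The base field $k$ is arbitrary, and $\dim$ means $\dim_k$. We use right modules, compose paths from left to right, and count objects up to isomorphism. The degree shift is given by $X(p)^j=X^{p+j}$. For a graded algebra $B$, the category of all graded modules is $\Gr B$. For graded modules, $\Hom$, $\End$ and $\Ext^1$ without a subscript are taken in $\Gr B$.

\section{Preliminaries}\label{sec:pre}

\subsection{Silting theory}

Let $A$ be a non-positively graded algebra that is finite-dimensional in each degree, and let $\D(A)$ be its derived category as a dg algebra \cite{K94}. The subcategory $\per A=\thick A$ is Hom-finite and Krull--Schmidt. We write $\pvd^{[-l,0]}A$ for the category of objects whose cohomology is finite-dimensional and lies in degrees $[-l,0]$.

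An object $T\in\per A$ is \emph{silting} if $\thick T=\per A$ and $\Hom_{\D(A)}(T,\Sigma^pT)=0$ for all $p>0$. Put
\[
\PP_l=\add A*\Sigma\add A*\dots*\Sigma^l\add A .
\]
This subcategory is closed under extensions and direct summands, and each object of $\per A$ lies in a shift of some $\PP_l$. A silting object lies in $\PP_l$ exactly when it lies between $A$ and $\Sigma^lA$ in the silting order; see \cite[Section 2]{AI12}.

\begin{dfn}
The algebra $A$ is \emph{silting-discrete} if each $\PP_l$ contains only finitely many basic silting objects.
\end{dfn}

The next lemma is a variant of results of Yao--Yang \cite{YY}.

\begin{lem}\label{lem:finite}
Every $\PP_l$ has finitely many indecomposables if and only if every $\pvd^{[-l,0]}A$ does. In this case $A$ is silting-discrete, and $\End_{\D(A)}(T)$ is representation-finite for every silting object $T$.
\end{lem}

\begin{proof}
There are no non-zero maps from $\PP_l$ to an object with cohomology in degrees $<-l$. Hence the truncation $\sigma^{\ge-l}\colon\PP_l\to\pvd^{[-l,0]}A$ is fully faithful. Conversely, let $X\in\pvd^{[-l,0]}A$ be indecomposable. Killing the top cohomology $l+2$ times by finitely generated free modules gives a map $P\to X$ with $P\in\PP_{l+1}$ whose cone has cohomology in degrees $\le-l-2$. Thus $X\simeq\sigma^{\ge-l}P$, and we may replace $P$ by an indecomposable summand. This proves the equivalence.

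Finiteness for all $\PP_l$ clearly gives silting-discreteness. If $T$ is silting, then $\add T*\Sigma\add T$ lies in a shift of some $\PP_l$. By lifting a projective presentation, we see that every finite-dimensional $\End_{\D(A)}(T)$-module is $\Hom_{\D(A)}(T,X)$ for some $X\in\add T*\Sigma\add T$. The last claim follows.
\end{proof}

A \emph{brick} is a finite-dimensional module whose endomorphism ring is a division ring.

\begin{lem}\label{lem:brick}
If $A$ is silting-discrete and $T$ is silting, then $\End_{\D(A)}(T)$ has finitely many bricks.
\end{lem}

\begin{proof}
There are finitely many basic silting objects in $\add T*\Sigma\add T$. They correspond bijectively to the basic support $\tau$-tilting modules over $\End_{\D(A)}(T)$ \cite[Section 4]{IJY14}. A finite-dimensional algebra with finitely many such modules has finitely many bricks \cite[Theorem 1.4]{DIJ19}.
\end{proof}

\subsection{Graded species and formal dg algebras}

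A \emph{graded species} consists of a finite product $D=\prod_{i\in Q_0}D_i$ of finite-dimensional division $k$-algebras, placed in degree $0$, and a finite-dimensional graded $D$-bimodule $V$ on which $k$ acts centrally. We write $e_i$ for the unit of $D_i$ and put $d_i=\dim D_i$. Tensor products are taken over $D$, and $D\la V\ra$ is the tensor algebra.

The \emph{quiver} $Q$ has one arrow $\alpha\colon i\to j$ of degree $p$ for each non-zero space $V_\alpha=e_iV^pe_j$. Its \emph{weight} is
\[
w(\alpha)=\frac{\dim V_\alpha}{\sqrt{d_id_j}}=\sqrt{\dim_{D_i}V_\alpha\cdot\dim_{D_j}V_\alpha}\ \ge1 .
\]
Thus $m$ parallel arrows of equal degree in an ordinary graded quiver count as one arrow of weight $m$. We call $Q$ \emph{Dynkin} if its underlying graph is a Dynkin diagram, with single, double and triple bonds standing for the weights $1$, $\sqrt2$ and $\sqrt3$. A \emph{Kronecker algebra of weight $w$} is the tensor algebra of an ungraded species with quiver $\bullet\to\bullet$ and weight $w$.

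\begin{thm}[\cite{DR76}]\label{thm:DR}
The tensor algebra of a connected ungraded species without oriented cycles is representation-finite if its quiver is Dynkin. Otherwise it has infinitely many indecomposable preprojective modules, and these are bricks.
\end{thm}

\begin{dfn}\label{dfn:A}
Let $(D,V)$ be a graded species with $V^{>0}=0$. Let $Q_0=N\sqcup F$ be a partition such that no oriented cycle of degree $0$ has all its vertices in $F$. Put $U=\bigoplus_{i\in F}Ve_i$ and $W=\bigoplus_{i\in N}Ve_i$. The associated \emph{species algebra with nodes} is
\[
A=D\la V\ra/(W\otimes V)=D\la U\ra\oplus\bigl(D\la U\ra\otimes W\bigr).
\]
\end{dfn}

The condition on cycles says exactly that $A$ is finite-dimensional in each degree. The word ``node'' is borrowed from \cite{MV80}.

\begin{rmk}\label{rmk:regrade}
Let $A=D\la V\ra$ with $V$ in arbitrary degrees. If $\per A$ is Hom-finite and has a silting object, then $\dim A^0<\infty$ and $A^p=0$ for $p\gg0$. Hence every oriented cycle has negative degree. Suppose that this last condition holds, as it does for acyclic $Q$, and let $m_i$ be the largest degree of a path ending in $i$. Giving $\alpha\colon i\to j$ the degree $\deg\alpha+m_i-m_j\le0$ is a graded Morita equivalence. It puts us in the situation of Definition \ref{dfn:A} and does not affect conditions (1)--(4) of Theorem \ref{main:1}.

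We do not treat tensor algebras with oriented cycles of degree $0$. For complete path algebras with such cycles, silting mutation need not exist \cite{KLT26}.
\end{rmk}

Let $B=D\la V'\ra$ be the tensor algebra of a species with arbitrary degrees. The resolution
\begin{equation}\label{eq:res}
0\to X\otimes V'\otimes B\to X\otimes B\to X\to0
\end{equation}
shows that $\Gr B$ is hereditary. We regard graded modules as dg modules with zero differential. Then $\Sigma^pX=X(p)$, and short exact sequences give triangles in $\D(B)$. For quivers, the following is contained in \cite{KY18}.

\begin{lem}\label{lem:formal}
Every object of $\D(B)$ is isomorphic to its cohomology. For $X,Y\in\Gr B$ there is an exact sequence
\[
0\to\Ext^1(X,Y(p-1))\to\Hom_{\D(B)}(X,\Sigma^pY)\xrightarrow{H^*}\Hom(X,Y(p))\to0 .
\]
\end{lem}

\begin{proof}
For a graded projective $P$ and any dg module $Z$ we have $\Hom_{\D(B)}(P,Z)=\Hom(P,H^*Z)$. The triangle given by \eqref{eq:res} therefore shows that $\Hom_{\D(B)}(X,Z)\to\Hom(X,H^*Z)$ is surjective with kernel $\Ext^1(X,(H^*Z)(-1))$. Taking $Z=\Sigma^pY$ gives the sequence. Taking $X=H^*Z$ and lifting the identity gives the first claim.
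\end{proof}

\subsection{Mutation of periodic bases}

We use a periodic form of the braid group action on semi-orthonormal bases, which comes from the theory of helices; compare \cite{B89}.

\begin{dfn}
Let $L$ be a real vector space with a bilinear form $[-,-]$ and an invertible isometry $q$. A \emph{periodic basis} of period $n\ge2$ is a basis $(x_i)_{i\in\ZZ}$ such that
\[
x_{i+n}=q^{-1}x_i,\qquad[x_i,x_i]=1,\qquad[x_j,x_i]=0\quad(j>i).
\]
Put $c=[x_i,x_{i+1}]$. The \emph{right} and \emph{left mutations} at $i$ replace the pair $(x_i,x_{i+1})$ by
\[
(x_{i+1},\,x_i-cx_{i+1})\qquad\text{and}\qquad(x_{i+1}-cx_i,\,x_i)
\]
respectively, and act in the same way on all $q$-translates of the pair. Two periodic bases are \emph{equivalent} if they are related by mutations, translations of the index, and changes of sign of a $q$-orbit.
\end{dfn}

Both mutations yield periodic bases, and they are mutually inverse. If $c=0$, they merely interchange two neighbours. For $x,y\in L$ put
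\[
\la x,y\ra=\sum_{p\in\ZZ}[x,q^{-p}y]\,q^p\in\RR((q)).
\]
For Laurent polynomials $f,g$ we have $\la fx,gy\ra=\bar fg\la x,y\ra$, where $\bar f(q)=f(q^{-1})$.

A \emph{window} is a list of $n$ consecutive basis vectors, and its \emph{symbol} is its Gram matrix for $\la-,-\ra$. The symbols are exactly the matrices over $\RR[[q]]$ with upper unitriangular constant term. The symbol $C$ of $(x_1,\dots,x_n)$ determines the infinite matrix $G=([x_i,x_j])$, and the correspondence $G\leftrightarrow C$ is multiplicative.

\begin{dfn}
Let $\Val(C)$ be the set of all numbers $[x'_i,x'_{i+1}]$, where $(x'_i)$ ranges over the periodic bases equivalent to one with symbol $C$. We call $C$ \emph{bounded} if $\Val(C)$ is bounded.
\end{dfn}

For an $n\times n$ matrix we put $C^\dagger_{ij}=C_{n+1-j,\,n+1-i}$.

\begin{lem}\label{lem:val}
We have $\Val(C^\dagger)=\Val(C^{-1})=\Val(C)$. If $C'$ is a principal submatrix of $C$ of size at least two, then $\Val(C')\subseteq\Val(C)$.
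\end{lem}

\begin{proof}
Transposing the form and reversing the order of the basis turns $C$ into $C^\dagger$ and exchanges left and right mutations. This gives $\Val(C^\dagger)=\Val(C)$.

Right mutation replaces $G$ by $\sigma G\sigma$, where $\sigma$ is block diagonal with blocks $(1)$ and $\left(\begin{smallmatrix}0&1\\1&-c\end{smallmatrix}\right)$. The inverse of the latter block is $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$, and $(G^{-1})_{i,i+1}=-c$. Hence $\sigma^{-1}G^{-1}\sigma^{-1}$ is the left mutation of $G^{-1}$. Inversion also commutes with translations and sign changes. So $\Val(C^{-1})=-\Val(C)=\Val(C)$.

The matrix $C'$ is the symbol of a subsequence made of at least two $q$-orbits. Let $x,y$ be consecutive in this subsequence. Move $y$ leftwards past each intervening vector $z$ by a mutation $(z,y)\mapsto(y,z-cy)$. This leaves the subsequence unchanged and makes $x,y$ neighbours in the whole basis. Thus $[x,y]\in\Val(C)$, and every mutation of the subsequence is induced by mutations of the whole basis. The claim follows by induction on the number of mutations.
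\end{proof}

\section{Main theorem}\label{sec:main}

Throughout this section, $A$ is as in Definition \ref{dfn:A}, and $Q$ is connected with $n\ge2$ vertices.

Let $W^*$ be the bimodule of left $D$-linear maps $W\to D$, graded so that the dual of $W^p$ has degree $1-p$. Put
\[
B=D\la U\oplus W^*\ra .
\]
The quiver $Q_B$ of $B$ is obtained from $Q$ by reversing each arrow $\alpha$ that ends in $N$ and giving it the degree $-\omega(\alpha)\ge1$. It has the same underlying weighted graph as $Q$, and it has no arrow from $F$ to $N$. The signed degree of a closed walk in $Q_B$ is the signed sum of $\omega$ along it. Let $P_i=e_iB$, and let $S_i=D_i$ be its simple quotient in degree $0$.

For $F=\emptyset$ the next proposition is Koszul duality, which was applied to algebras with radical square zero in \cite{BL17}.

\begin{prop}\label{prop:model}
Let $E=B/W^*B=D\la U\ra$. There is a triangle equivalence
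\[
\Phi\colon\per A\xrightarrow{\ \sim\ }\T:=\thick\bigl(\{S_i\}_{i\in N}\cup\{P_i\}_{i\in F}\bigr)\subseteq\D(B)
\]
with $\Phi(A)\simeq E$.
\end{prop}

\begin{proof}
The arrows of $U$ end in $F$ and those of $W^*$ start in $N$, so $U\otimes W^*=0$. Hence multiplication $\mu\colon W^*\otimes B\to B$ is injective with cokernel $E=D\la U\ra$, and $EW^*=0$. Let $K=B\oplus\Sigma(W^*\otimes B)$ be the cone of $\mu$, with differential $d(b,y)=(\mu(y),0)$. The projection $\pi\colon K\to E$ is a quasi-isomorphism.

Let $D$ act diagonally on $K$ from the left. For $u\in U$, $v\in W$ and $f\in W^*$ put
\[
u\cdot(b,y)=(ub,0),\qquad v\cdot(b,f\otimes b')=(f(v)b',0).
\]
This defines a degree-preserving $D$-bimodule map from $V$ to the dg endomorphism algebra $\mathcal End_B(K)$. Each of these operators has zero composite with $d$ on either side, because $U\otimes W^*=0$. Each has image in the summand $B$, and $W$ kills this summand, so $W\otimes V$ acts as zero. We obtain a map of dg algebras $\rho\colon A\to\mathcal End_B(K)$.

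Since $K$ is the cone of a map between finitely generated graded projectives, $\pi$ induces a quasi-isomorphism
\[
\mathcal End_B(K)\to\mathcal Hom_B(K,E)=E\oplus\mathcal Hom_D(\Sigma W^*,E)=E\oplus(E\otimes W).
\]
The target has zero differential because $EW^*=0$. Its composite with $\rho$ is the identity of $A=E\oplus(E\otimes W)$. So $\rho$ is a quasi-isomorphism, and $\Phi=-\otimes^{\mathbf L}_AK$ is an equivalence from $\per A$ onto $\thick E$ \cite{K94}.

Finally, $e_iE=P_i$ for $i\in F$. For $i\in N$, the kernel of $e_iE\to S_i$ is $e_iU\otimes B$, a finite sum of shifts of modules $P_j$ with $j\in F$. Hence $\thick E=\T$.
\end{proof}

\begin{lem}\label{lem:balanced}
If $A$ is balanced, then $Q_B$ has no oriented cycles, and $\T$ has a tilting object whose endomorphism algebra is $B$ with its grading forgotten.
\end{lem}

\begin{proof}
An oriented cycle of $Q_B$ lies in $N$ or in $F$, so its degree is non-zero. Hence there is none, and $B$ is finite-dimensional. By \eqref{eq:res}, $\T$ also contains $S_i$ for $i\in F$, so $\T=\per B$. Choose integers $m_i$ such that every arrow $i\to j$ of $Q_B$ has degree $m_j-m_i$. Then $\bigoplus_iP_i(-m_i)$ is the required object.
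\end{proof}

As $\T$ is Hom-finite, Lemma \ref{lem:formal} shows that $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ is defined for all graded modules $X,Y$ lying in $\T$.

\begin{dfn}
A \emph{periodic exceptional sequence} is a family $(X_i)_{i\in\ZZ}$ of graded $B$-modules which generates $\T$ as a thick subcategory and satisfies:
\begin{itemize}
\item $X_{i+n}=X_i(-1)$;
\item $\End(X_i)$ is a division ring and $\Ext^1(X_i,X_i)=0$;
\item $\Hom(X_j,X_i)=0=\Ext^1(X_j,X_i)$ for $j>i$.
\end{itemize}
It defines a periodic basis by $[x_i,x_j]=\chi(X_i,X_j)/\sqrt{\chi(X_i,X_i)\chi(X_j,X_j)}$. Its \emph{symbol} is the symbol of $(x_1,\dots,x_n)$.
\end{dfn}

The following proof adapts the usual mutation of exceptional modules \cite{CB93,R94} and Bongartz's universal extensions. For the link between finite exceptional sequences and silting objects, see \cite[Section 3]{AI12}.

\begin{prop}\label{prop:realise}
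Let $C$ be the symbol of a periodic exceptional sequence, and let $0\ne c\in\Val(C)$. Then $\T$ has a silting object with a direct summand $P$ such that $\End_\T(P)$ surjects onto a Kronecker algebra of weight $|c|$.
\end{prop}

\begin{proof}
\textsc{Step 1}: Up to signs, mutations lift to periodic exceptional sequences.

Let $(X,Y)=(X_i,X_{i+1})$, and let $r$ and $s$ be the dimensions of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ over $\End(Y)$. A choice of bases gives a triangle
\[
R\to X\to Y^r\oplus Y^s[1]\to R[1]
\]
in $\D^b(\Gr B)$. In this category $\Hom^*(R,Y)=0$ by construction. Together with $\Hom^*(Y,X)=0$, this gives a ring isomorphism $\Hom^*(R,R)\simeq\Hom^*(X,X)$. So $R$ is indecomposable. As $\Gr B$ is hereditary, $R$ is a shift of a module $Z$. Consider the exact sequence
\[
0\to Y^s\to H^0R\to X\to Y^r\to H^1R\to0 .
\]
If $s>0$, then $H^1R=0$. In that case $\Ext^1(X,Y^r)$ is a quotient of $\Ext^1(X,X)=0$, and so $r=0$. Hence $rs=0$, and $X$, $Z$ and a power of $Y$ are, in some order, the terms of a short exact sequence.

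It follows that replacing $(X,Y)$ by $(Y,Z)$, and likewise for all degree shifts, gives a periodic exceptional sequence. Moreover $\End(Z)\simeq\End(X)$, and in the Grothendieck group
\[
\pm[Z]=[X]-\frac{\chi(X,Y)}{\chi(Y,Y)}[Y].
\]
So the periodic basis undergoes right mutation, up to sign. Left mutation is dual. We also note that if $s>0$, then $\Hom(Y,Z)\neq0$. The relation $rs=0$ for the new pair then gives $\Ext^1(Y,Z)=0$.

\smallskip
\textsc{Step 2}: Construction of the silting object.

By Step 1 we may assume that $[x_1,x_2]=\pm c$. After at most one more mutation, which preserves $|c|$, we may also assume that $\Ext^1(X_1,X_2)=0$. Put $P=T_2=X_1\oplus X_2$. Then $\End(P)$ is a Kronecker algebra of weight $|c|$, and $\End_\T(P)$ surjects onto it by Lemma \ref{lem:formal}.

Suppose that $m<n$, that $T_m$ is filtered by copies of $X_1,\dots,X_m$, and that $\Ext^1(T_m,T_m)=0$. A basis of $\Ext^1(T_m,X_{m+1})$ gives an extension
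\[
0\to X_{m+1}\to Z\to T_m^{\,t}\to0
\]
with $\Ext^1(T_m,Z)=0$. Put $T_{m+1}=T_m\oplus Z$. The functor $\Ext^1(-,T_{m+1})$ vanishes on $T_m$ and on $X_{m+1}$, and hence on $T_{m+1}$.

The module $T=T_n$ generates $\T$ and satisfies $\Ext^1(T,T)=0$. For $p>0$, the module $T(p)$ is filtered by modules $X_j$ with $j\le0$, so $\Hom(T,T(p))=0=\Ext^1(T,T(p))$. By Lemma \ref{lem:formal}, $T$ is silting.
\end{proof}

We next describe the symbols from which we start.

\begin{dfn}
A \emph{datum} is a partition $\{1,\dots,n\}=N\sqcup F$, where $n\ge 2$ and $N$ is an initial segment, together with a matrix
\[
\Theta=\begin{pmatrix}\Theta_N&\Theta_{NF}\\0&\Theta_F\end{pmatrix}
\]
over $\RR[q]$ whose non-zero coefficients are at least $1$ and whose constant term is strictly upper triangular. Either part may be empty. The datum is \emph{bounded} if the symbol
\[
C_\Theta=\begin{pmatrix}1-\Theta_N&-\Theta_{NF}(1-\Theta_F)^{-1}\\0&(1-\Theta_F)^{-1}\end{pmatrix}
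\]
is bounded. The \emph{graph} of $\Theta$ has one edge from $i$ to $j$, of weight $w$ and degree $p$, for each non-zero term $wq^p$ of $\Theta_{ij}$. It is \emph{unbalanced} if some closed walk has non-zero signed degree.
\end{dfn}

\begin{lem}\label{lem:initial}
There is a periodic exceptional sequence with symbol $C_\Theta$, where $\Theta$ is a datum with the same underlying weighted graph as $Q$. This graph is unbalanced if $A$ is not balanced.
\end{lem}

\begin{proof}
Number the vertices so that $N$ comes first and every arrow of degree $0$ inside $F$ points to a smaller number. Fix $m\gg0$. With $\beta$ running through the arrows of $Q_B$, put
\[
\Theta_{ij}=\begin{cases}
\sum_{\beta\colon i\to j}w(\beta)q^{\deg\beta}&(i,j\in N),\\
\sum_{\beta\colon i\to j}w(\beta)q^{m+\deg\beta}&(i\in N,\ j\in F),\\
\sum_{\beta\colon j\to i}w(\beta)q^{-\deg\beta}&(i,j\in F).
\end{cases}
\]
This is a datum, and its closed walks have the same signed degrees as those of $Q_B$.

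Put $X_i=S_i(-m)$ for $i\in N$ and $X_i=P_i$ for $i\in F$. For $a=0,1$ let $C^{(a)}$ be the matrix with entries $(d_id_j)^{-1/2}\sum_p\dim\Ext^a(X_i,X_j(-p))\,q^p$. We claim that
\[
C^{(0)}=\begin{pmatrix}1&0\\0&(1-\Theta_F)^{-1}\end{pmatrix},\qquad
C^{(1)}=\begin{pmatrix}\Theta_N&\Theta_{NF}(1-\Theta_F)^{-1}\\0&0\end{pmatrix}.
\]
For $j\in F$, the module $P_j$ is supported on $F$, and $\Hom(P_i,P_j(-p))=e_jB^{-p}e_i$. A path from $j$ to $i$ of degree $-p$ contributes $\sqrt{d_id_j}$ times the product of its weights to the dimension of this space. This gives $C^{(0)}$. For $i\in N$, the resolution \eqref{eq:res} reads
\[
0\to\bigoplus_{\beta\colon i\to j}P_j(-\deg\beta)^{\oplus w(\beta)\sqrt{d_i/d_j}}\to P_i\to S_i\to0 .
\]
Its first map becomes zero under $\Hom(-,Y)$ whenever $Y$ is a shift of one of $X_1,\dots,X_n$. This gives $C^{(1)}$.

The two formulas show that $X_1,\dots,X_n$ extend to a periodic exceptional sequence with $\End(X_i)=D_i$. Its symbol is $C^{(0)}-C^{(1)}=C_\Theta$.
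\end{proof}

We postpone the proof of the following statement to Section \ref{sec:growth}.

\begin{prop}\label{prop:key}
If the graph of a bounded datum is connected and unbalanced, then it is a cycle with all weights $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main:2}]
By Proposition \ref{prop:key}, the symbol in Lemma \ref{lem:initial} is not bounded. Now apply Propositions \ref{prop:realise} and \ref{prop:model}.
\end{proof}

Mutation preserves the endomorphism rings in a periodic exceptional sequence. So if all $D_i$ equal $k$, the Kronecker algebras obtained here are path algebras.

\begin{proof}[Proof of Theorem \ref{main:1}]
$(1)\Rightarrow(2)$: We apply the covering argument of \cite{F26} to $B$. Let $I\subseteq\ZZ$ be a finite interval. Graded $B$-modules concentrated in $I$ are the representations of a finite ungraded species with vertex set $Q_0\times I$. This species has an arrow $(i,p)\to(j,p+\deg\beta)$ of weight $w(\beta)$ for each arrow $\beta\colon i\to j$ of $Q_B$, whenever both degrees lie in $I$.

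If $Q$ is Dynkin, each component of this species embeds in the graph of $Q$. If $Q$ has type $\wt A$ and $A$ is not balanced, the species has no cycles, its valencies are at most $2$, and its weights are $1$. In both cases all components are Dynkin. By Theorem \ref{thm:DR} and Lemma \ref{lem:formal}, only finitely many indecomposable objects of $\D(B)$ have finite-dimensional cohomology concentrated in $I$.

If $N=\emptyset$, then $A=B$ and we are done. Otherwise $F$ contains no cycle, so $\Phi(A)=E$ is finite-dimensional. For fixed $l$, the objects of $\Phi(\PP_l)$ then have finite-dimensional cohomology in one fixed interval. Thus $\PP_l$ has finitely many indecomposables, and Lemma \ref{lem:finite} gives (2).

\smallskip\noindent
$(2)\Rightarrow(3)$ and $(2)\Rightarrow(4)$: These are part of Lemma \ref{lem:finite}.

\smallskip\noindent
$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$: Under either hypothesis, the endomorphism algebra of every silting object has finitely many bricks; for (3) this is Lemma \ref{lem:brick}. If $A$ is balanced, then $Q$ is Dynkin by Lemma \ref{lem:balanced} and Theorem \ref{thm:DR}.

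Suppose that $A$ is not balanced and that $Q$ does not have type $\wt A$. Theorem \ref{main:2} gives a silting object with endomorphism algebra $\Lambda$, and an idempotent $e\in\Lambda$, such that $e\Lambda e$ surjects onto a Kronecker algebra $H$ of weight at least $2$. The algebra $H$ has infinitely many bricks by Theorem \ref{thm:DR}. Restriction $\md H\to\md e\Lambda e$ and the functor $-\otimes_{e\Lambda e}e\Lambda$ are both fully faithful. So $\Lambda$ has infinitely many bricks, a contradiction.
\end{proof}

\begin{cor}\label{cor:ungraded}
Let $\Lambda$ be a connected basic finite-dimensional algebra with the trivial grading.
\begin{itemize}
\item[(a)] Suppose that $k$ is perfect and $\rad^2\Lambda=0$. Then $\Lambda$ is silting-discrete if and only if it is local, or its weighted quiver is Dynkin, or its weighted quiver has type $\wt A$ with different numbers of arrows in the two directions.
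\item[(b)] Suppose that $k$ is algebraically closed and $\Lambda=kQ/J$, where $J$ is generated by the paths of length two through some set of vertices. Then $\Lambda$ is silting-discrete if and only if it is local or derived-discrete.
\end{itemize}
\end{cor}

\begin{proof}
Local algebras are silting-discrete, so assume that there are at least two vertices. In (a), Wedderburn's principal theorem gives $\Lambda=D\oplus V$, and Theorem \ref{main:1} applies with $N=Q_0$ and $\omega\equiv-1$. In (b), silting-discreteness implies condition (2) of Theorem \ref{main:1}, and hence derived-discreteness. Conversely, every derived-discrete algebra is silting-discrete \cite{YY}, \cite[Appendix A]{AH24}.
\end{proof}

Part (b) includes the case $\rad^2\Lambda=0$. The algebras in (b) are familiar as those stably equivalent to hereditary algebras \cite{BR79,MV80}.

\begin{eg}
The path algebra of an oriented cycle of negative degree is silting-discrete. If the cycle has length at least two, adding any one arrow of negative degree destroys this property, provided that all arrows have non-positive degree. The new arrow may be a loop, join two old vertices, or lead to a new vertex.
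\end{eg}

\begin{eg}
Let $k=\RR$ and $N=\emptyset$, and take two arrows $1\to2$ of degrees $0$ and $-1$. If $D_1=D_2=\mathbb C$ and the two bimodules are $\mathbb C$ and its twist by conjugation, then $A$ is silting-discrete. If $D_1=\RR$, $D_2=\mathbb C$ and both bimodules are $\mathbb C$, then the weights are $\sqrt2$, and $A$ is not silting-discrete.
\end{eg}

\section{Unbounded growth under mutation}\label{sec:growth}

It remains to prove Proposition \ref{prop:key}. We first record the operations that preserve boundedness, then treat two vertices, and finish by induction. The operations are numerical counterparts of the reductions in \cite{AH24,F26}.

\begin{lem}\label{lem:ops}
If $\Theta$ is a bounded datum, then so are the following:
\begin{itemize}
\item[(a)] the \emph{dual} datum $\Theta^\dagger$, in which the two parts exchange roles and all edges are reversed;
\item[(b)] the restriction of $\Theta$ to any set of at least two vertices;
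\item[(c)] if $\Theta_F=0$, the same matrix with all vertices placed in $N$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\[
C_\Theta^{-1}=\begin{pmatrix}(1-\Theta_N)^{-1}&(1-\Theta_N)^{-1}\Theta_{NF}\\0&1-\Theta_F\end{pmatrix}.
\]
So $(C_\Theta^{-1})^\dagger$ becomes $C_{\Theta^\dagger}$ after a change of sign on one part, and (a) follows from Lemma \ref{lem:val}. Deleting a vertex of $N$ replaces $C_\Theta$ by a principal submatrix, and deleting a vertex of $F$ reduces to this by (a). This gives (b). In (c) the symbol does not change.
\end{proof}

Call an edge \emph{inner} if it joins two distinct vertices of the same part.

\begin{lem}\label{lem:contract}
Let $\Theta$ be a bounded datum with $n\ge3$ and with connected unbalanced graph $\Gamma$. Let $i$ be an end of an inner edge. Then there are an inner edge $\varepsilon$ joining $i$ to some vertex $j$, and a bounded datum with $n-1$ vertices, whose graph is connected, unbalanced, and obtained from $\Gamma$ as follows:
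\begin{itemize}
\item multiply the weight of every other edge by $w(\varepsilon)$, once for each end it has at $j$;
\item contract $\varepsilon$;
\item possibly merge some parallel edges, adding their weights.
\end{itemize}
\end{lem}

\begin{proof}
By duality we may assume that $i\in N$. The periodic basis consists of alternating blocks
\[
\dots,\ x_N,\ x_F,\ q^{-1}x_N,\ q^{-1}x_F,\ \dots
\]
Since $\la x_F,x_N\ra=0$, mutations with $c=0$ interchange the blocks $x_F$ and $q^{-1}x_N$. The window $(q^{-1}x_N,x_F)$ then corresponds to the datum in which $\Theta_{NF}$ is multiplied by $q$. Repeating this, we may assume that every exponent in $\Theta_{NF}$ exceeds every exponent in $\Theta_N$.

Suppose that an inner edge starts at $i$. Move $x_i$ to the right by mutations with $c=0$ until its right neighbour $y$ satisfies $[x_i,y]\ne0$. On the way, $x_i$ meets the later members of the other $q$-orbits in their original order. So the process stops, and by our assumption on exponents it stops at $y=q^{-p}x_j$ for some $j\in N\setminus\{i\}$. If no inner edge starts at $i$, move $x_i$ to the left instead, until its left neighbour $y$ satisfies $[y,x_i]\ne0$. Again $y=q^{-p}x_j$ with $j\in N\setminus\{i\}$, because $\la x_F,x_i\ra=0$.

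In both cases $x_i$ and the vectors $q^{-p}x_l$ with $l\ne i$ form a window in which $N$ comes first. Its symbol belongs to the datum obtained from $\Theta$ by reordering $N$ and multiplying row $i$ by $q^{-p}$ and column $i$ by $q^p$. None of these changes affects the weights or the signed degrees of closed walks. We may therefore assume that $x_i$ and $x_j$ are neighbours, joined by an edge $\varepsilon$ of degree $0$ and weight $w$.

One mutation now replaces $x_i$ by $z=x_i+wx_j$ and keeps $x_j$. Delete the orbit of $x_j$; the resulting symbol is bounded by Lemma \ref{lem:val}. By bilinearity it equals $C_{\Theta'}$, where for $l\ne i,j$
\begin{gather*}
\Theta'_{zl}=\Theta_{il}+w\Theta_{jl},\qquad\Theta'_{lz}=\Theta_{li}+w\Theta_{lj},\\
\Theta'_{zz}=\Theta_{ii}+w^2\Theta_{jj}+w(\Theta_{ij}+\Theta_{ji}-w),
\end{gather*}
and the other entries are unchanged. The summand $-w$ removes exactly the edge $\varepsilon$. So $\Theta'$ is a datum with the graph described. As $\varepsilon$ has degree $0$, closed walks keep their signed degrees.
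\end{proof}

In period two, repeated mutation carries out long division of power series.

\begin{lem}\label{lem:slide}
Let $(x,y)$ be a window, with symbol $C$, of a periodic basis of period $2$.
\begin{itemize}
\item[(a)] Let $r\ge0$, and let $f$ be the sum of the terms of degree $<r$ in $\la x,y\ra/\la y,y\ra$. Then $(x^{(r)},y^{(r)}):=(x-\bar fy,\ q^{-r}y)$ is a window of an equivalent basis.
\item[(b)] If $\la x,y\ra$ or $\la y,x\ra$ is divided by $\la x,x\ra$ or $\la y,y\ra$, then all coefficients of the resulting power series lie in $\Val(C)\cup\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $r$. The constant term of $\la x^{(r)},y^{(r)}\ra=q^{-r}(\la x,y\ra-f\la y,y\ra)$ is the coefficient $c_r$ of $q^r$ in $\la x,y\ra/\la y,y\ra$. Right mutation produces the consecutive vectors $y^{(r)}$, $x^{(r)}-c_ry^{(r)}$, $q^{-1}y^{(r)}$. The last two are $x^{(r+1)}$ and $y^{(r+1)}$. This proves (a), and also (b) for $\la x,y\ra/\la y,y\ra$. The other three quotients are obtained by passing to the window $(y,q^{-1}x)$ and by applying $\dagger$, which interchanges the two diagonal entries.
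\end{proof}

\begin{prop}\label{prop:two}
Proposition \ref{prop:key} holds for $n=2$.
\end{prop}

\begin{proof}
Write $\Theta=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$, and let $(x,y)$ be a window with symbol $C_\Theta$.

Suppose first that $N=\{1\}$, $F=\{2\}$ and $\alpha\ne0\ne\delta$. Then $\beta\ne0$, and
\[
-\frac{\la x,y\ra}{\la x,x\ra}=\frac{\beta}{(1-\alpha)(1-\delta)}
\]
is coefficientwise at least $q^a/\bigl((1-q^u)(1-q^v)\bigr)$ for some $a\ge0$ and $u,v\ge1$. Its coefficients are unbounded, contrary to Lemma \ref{lem:slide}(b).

In all other cases, Lemma \ref{lem:ops}(a) and (c) let us assume that $F=\emptyset$. After a change of sign, the symbol of $(x,y)$ is
\[
\begin{pmatrix}1-\alpha&\beta\\\gamma&1-\delta\end{pmatrix}.
\]
Let $r$ and $f$ be as in Lemma \ref{lem:slide}(a), and put $g=\beta-f(1-\delta)$. Then $g$ is the sum of the terms of degree $\ge r$ in $\beta+f\delta$. In particular, all non-zero coefficients of $f$ and $g$ are at least $1$. We compute
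\begin{equation}\label{eq:slide}
\la x^{(r)},y^{(r)}\ra=q^{-r}g,\qquad\la x^{(r)},x^{(r)}\ra=1-h,\qquad h:=\alpha+f\gamma+\bar fg .
\end{equation}
Here $h$ is a polynomial with non-negative coefficients and $h(0)=0$.

By Lemma \ref{lem:slide}(b), applied to the new window, the series $g/(1-h)=\sum_{m\ge0}gh^m$ has bounded coefficients. It therefore converges on $(0,1)$. If $g\ne0$, this forces $h<1$ on $(0,1)$, so $h(1)\le1$. We have shown:
\begin{equation}\label{eq:ineq}
g\ne0\quad\Longrightarrow\quad\alpha(1)+f(1)\bigl(\gamma(1)+g(1)\bigr)\le1 .
\end{equation}

Applying $\dagger$ replaces $(\alpha,\beta,\gamma,\delta)$ by $(\delta,\beta,\gamma,\alpha)$, and translating the window replaces it by $(\delta,q^{-1}\gamma,q\beta,\alpha)$. The graph is connected and unbalanced, so up to these symmetries one of the following cases occurs.

\smallskip
\textsc{Case 1}: $\beta\ne0$ and $\delta\ne0$. The series $\beta/(1-\delta)$ has infinitely many non-zero terms. Hence $g(1)\ge1$ for every $r$, while $f(1)\to\infty$ as $r\to\infty$. This contradicts \eqref{eq:ineq}.

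\smallskip
\textsc{Case 2}: $\alpha=\delta=0$, and $\beta$ has at least two terms. Here $\beta=f+g$, and we may choose $r$ so that $f\ne0\ne g$. Then \eqref{eq:ineq} gives $f(1)=g(1)=1$ and $\gamma=0$. So the graph consists of two edges of weight $1$.

\smallskip
\textsc{Case 3}: $\alpha=\delta=0$, $\beta=sq^u$ and $\gamma=tq^v$, with $s\ge t\ge1$. Note that $u+v\ge1$. For $r>u$ we have $f=\beta$, and
\[
\frac{\la y^{(r)},x^{(r)}\ra}{\la x^{(r)},x^{(r)}\ra}=q^{r-u}\,\frac{tq^{u+v}-s}{1-st\,q^{u+v}} .
\]
The numerator has no zero in $(0,1)$. If $s>1$, the denominator has one, so the coefficients are unbounded. By Lemma \ref{lem:slide}(b) we conclude that $s=t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use induction on $n$, starting from Proposition \ref{prop:two}. Let $n\ge3$, and let $\Gamma$ be the graph. A loop has positive degree, so restricting to its vertex and one neighbour would contradict Proposition \ref{prop:two}. Hence $\Gamma$ has no loops.

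If $\Theta_N=0$ or $\Theta_F=0$, then Lemma \ref{lem:ops}(a) and (c) let us assume that $F=\emptyset$, so that every edge is inner. Otherwise each part contains an inner edge. In either case $\Gamma$ has at least two inner edges.

Contract an inner edge $\varepsilon$ as in Lemma \ref{lem:contract}. By induction the result is a cycle with all weights $1$. Hence no edges were merged, every edge other than $\varepsilon$ has weight $1$, and $\Gamma/\varepsilon$ is a cycle. So $\Gamma$ is either a cycle, or a cycle with the pendant edge $\varepsilon$ attached.

If $\Gamma$ is a cycle, the weight of the second edge at $j$ was multiplied by $w(\varepsilon)$. Thus $w(\varepsilon)=1$, as required.

If $\varepsilon$ is pendant, some inner edge lies on the cycle, and one of its two ends is not on $\varepsilon$. Apply Lemma \ref{lem:contract} at that end. It contracts an edge of the cycle, and so produces a bounded datum whose graph is connected, unbalanced and has a vertex of valency one. This contradicts the induction hypothesis.
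\end{proof}

\begin{eg}
Let $A$ be the ungraded algebra with radical square zero whose quiver consists of an arrow $2\to1$ and a loop at $2$. It is four-dimensional and representation-finite. With $N=\{1,2\}$, its datum has $\alpha=\gamma=0$ and $\beta=\delta=q$. For $r=3$ we find $f=q+q^2$ and $g=q^3$, so \eqref{eq:slide} gives
\[
\frac{\la x^{(3)},y^{(3)}\ra}{\la x^{(3)},x^{(3)}\ra}=\frac1{1-q-q^2}=1+q+2q^2+3q^3+5q^4+\cdots .
\]
By Lemma \ref{lem:slide} and Proposition \ref{prop:realise}, for every Fibonacci number $m\ge1$ there is a silting complex over $A$ whose endomorphism algebra surjects onto the path algebra of $m$ parallel arrows.
\end{eg}

\end{document}
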